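\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}{Question}
\newtheorem*{introGfinite}{Theorem \ref{theorem:Gfinite}}
\newtheorem*{intromain}{Theorem \ref{theorem:main}}
\newtheorem*{intronormal}{Corollary \ref{corollary:normal}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ind}{\mathrel{\perp}}
\newcommand{\Meq}{M^{\mathrm{eq}}}

\begin{document}

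\title[Normal Subgroups for Binary Homogeneous Structures]{$G$-Finiteness and Normal Subgroups for Binary Homogeneous Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be homogeneous in a finite binary relational language. We prove that $M$ is $G$-finite: every open subgroup of $\Aut(M)$ has a smallest closed subgroup of finite index. We then show that every closed normal subgroup of $\Aut(M)$ is cocompact in the kernel of the action on the classes of one of the finitely many $\emptyset$-definable equivalence relations on $M$. When $M$ is primitive, it follows that $\Aut(M)$ has only finitely many closed normal subgroups. The proofs use no classification, and assume neither finite boundedness nor any model-theoretic tameness.
\end{abstract}

\maketitle

\section{Introduction}

The condition of $G$-finiteness goes back to Lascar's work on recovering a theory from its category of models \cite{Lascar}. We use it in its group-theoretic form: an $\omega$-categorical structure is \textit{$G$-finite} if, in every open subgroup of its automorphism group, the intersection of the closed subgroups of finite index again has finite index. A construction of Cherlin and Hrushovski shows that this can fail (see \cite{EH}), but it needs relations of unbounded arity. This left the questions of whether a structure homogeneous in a finite relational language must be $G$-finite, and whether its automorphism group must have only finitely many closed normal subgroups; we refer to \cite{Survey} for background.

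Positive results have depended on additional hypotheses. The $\omega$-stable $\omega$-categorical structures are $G$-finite (see \cite{HHLS}), and binary homogeneous structures with a simple theory were analyzed in detail by Koponen \cite{Kop2}. Normal subgroups have been determined in the presence of free amalgamation or of a suitable independence relation, and for various particular structures \cite{MT, EHKLZ, BSWY}. In the other direction, Bodirsky, Hubi\v{c}ka, and Kone\v{c}n\'y \cite{BHK} recently refuted the Ramsey expansion conjecture using a quaternary relation. Building on their example, Carnevale, Feller, Karl, and Pinsker \cite{CFKP} refuted Thomas' conjecture, and announced negative answers to both questions above.

In \cite{BHK}, binary languages are singled out as the case in which good behavior may survive. We call a countable structure \textit{binary homogeneous} if it is homogeneous in a finite relational language of arity at most two, and we settle the question of $G$-finiteness for all such structures.

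\begin{introGfinite}
Every binary homogeneous structure is $G$-finite.
\end{introGfinite}

Our main theorem extends this from subgroups of finite index to arbitrary normal subgroups.

\begin{intromain}[Main Theorem]
Let $M$ be binary homogeneous, $N$ a normal subgroup of $\Aut(M)$, and $X \subseteq M$ a union of finitely many $N$-orbits. Let $S$ be the setwise stabilizer of $X$ in $\Aut(M)$. Then, with closures taken in $\Sym(X)$, the group $\overline{N|_X}$ has finite index in $\overline{S|_X}$.
\end{intromain}

For a $\emptyset$-definable equivalence relation $E$ on $M$, let $K_E$ be the group of automorphisms fixing each $E$-class setwise. There are only finitely many such groups, and they account for all closed normal subgroups up to a compact error.

\begin{intronormal}
Let $M$ be binary homogeneous, and $G = \Aut(M)$.
\begin{enumerate}
\item If $N$ is a closed normal subgroup of $G$, and $E$ is its orbit equivalence relation on $M$, then $K_E/N$ is profinite.
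\item A closed normal subgroup with finitely many orbits on $M$ has finite index, and there are only finitely many such subgroups.
\item $G$ has only finitely many maximal closed normal subgroups.
\item If $G$ is primitive, it has only finitely many closed normal subgroups.
\end{enumerate}
\end{intronormal}

Theorem \ref{theorem:Gfinite} comes from a counting argument, which gives an explicit bound: a closed normal subgroup with $s$ orbits on pairs has index at most $2^{s-1}$. The point is that, in a binary structure, two parameter sets that each fail to distinguish a pair of points still fail to do so together. As a result, no orbit on pairs can be responsible for two different cosets along a stabilizer chain.

The Main Theorem also requires that the $N$-orbit of a tuple be algebraic over the $N$-orbits of its entries. We obtain this by treating equivalence classes as elements, and proving that thorn-independence is totally trivial. The analogous finiteness and triviality of forking, for binary homogeneous structures with a simple theory, are due to Koponen \cite{Kop1, Kop2}. Without simplicity we have no independence theorem, and we instead turn a failure of triviality into a sequence of words contradicting Higman's lemma.

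We do not fully settle the second question for binary languages. By Corollary \ref{corollary:normal}, what remains of it concerns the imprimitive case, and is the following.

\begin{question}
Let $M$ be binary homogeneous, and $E$ a $\emptyset$-definable equivalence relation on $M$. Are only finitely many closed normal subgroups of $\Aut(M)$ cocompact in $K_E$?
\end{question}

\section{Binary Structures and Imaginaries}

Outside of the examples, $M$ is binary homogeneous and $G = \Aut(M)$, with the topology of pointwise convergence. Then $G$ has finitely many orbits on each $M^n$, and we call its orbits on $M^2$ the \textit{2-types}. The restriction on the language is used through the following restatement of homogeneity.

\begin{fact} \label{fact:binary}
Tuples $\bar a, \bar b \in M^n$ lie in the same $G$-orbit iff $(a_i, a_j)$ and $(b_i, b_j)$ have the same 2-type for all $i, j \leq n$.
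\end{fact}

\begin{definition}
A \textit{sort} is a set $M^n/E$, for $E$ a $G$-invariant equivalence relation on $M^n$. We let $\Meq$ be the union of the sorts, and call its elements \textit{imaginaries}. Elements of $M$, and sets or tuples of these, are \textit{real}.

Let $C \subset \Meq$ be finite. Then $G_C$ is its pointwise stabilizer, and $a \equiv_C b$ means that $a$ and $b$ lie in the same $G_C$-orbit. We let $\dcl(C)$ be the set of imaginaries fixed by $G_C$, and $\acl(C)$ the set of imaginaries with finite $G_C$-orbit.
\end{definition}

All parameter sets will be finite. We treat them as tuples when convenient, and write unions by juxtaposition. Fact \ref{fact:binary} immediately gives the next lemma.

\begin{lemma} \label{lemma:union}
Let $a, a' \in M$, and let $A, B \subset M$ be finite. If $a \equiv_A a'$ and $a \equiv_B a'$, then $a \equiv_{AB} a'$.
\end{lemma}

Every finite $C \subset \Meq$ is contained in $\dcl(B)$ for some finite real $B$. So $G_C$ is open and has finitely many orbits on each sort, and $\acl(C)$ meets each sort in a finite set. Also, $G_B$ has finitely many double cosets in $G$, so an open subgroup is contained in only finitely many subgroups of $G$.

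We will use two further classical results.

\begin{fact}[Neumann's lemma \cite{Neumann}] \label{fact:Neumann}
Suppose a group $H$ acts on a set, and $X$ is a finite subset all of whose elements have infinite orbits. Then $hX \cap X = \emptyset$ for some $h \in H$.
\end{fact}

\begin{fact}[Higman's lemma \cite{Higman}] \label{fact:Higman}
In any infinite sequence of finite words over a finite alphabet, some word is a subsequence of a later word.
\end{fact}

\section{Subgroups of Finite Index}

\begin{proposition} \label{proposition:bound}
Let $N$ be a closed normal subgroup of $G$ with $s < \infty$ orbits on $M^2$. Then $[G:N] \leq 2^{s-1}$.
\end{proposition}
\begin{proof}
Enumerate $M$ as $a_0, a_1, \dots$. Let $A_i = \{a_0, \dots, a_{i-1}\}$ and $U_i = G_{A_i}N$. The $U_i$ form a descending chain of subgroups with $U_0 = G$. Their intersection is the closure of $N$, which is $N$.

Since $N \leq U_{i+1}$, each left coset of $U_{i+1}$ in $U_i$ meets $G_{A_i}$. For each $i$, and each such coset other than $U_{i+1}$ itself, choose a representative $g \in G_{A_i}$, and \textit{label} the coset by the $N$-orbit of $(a_i, ga_i)$. Since $g \notin U_{i+1}$, we have $ga_i \neq a_i$, and so at most $s-1$ labels are available.

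\begin{claim}
No label is used twice.
\end{claim}
\begin{claimproof}
Let $i \leq j$, and suppose $gU_{i+1}$ and $g'U_{j+1}$ have the same label, where $g \in G_{A_i}$ and $g' \in G_{A_j}$ are the chosen representatives. Take $n \in N$ with $na_i = a_j$ and $nga_i = g'a_j$, and let $g'' = n^{-1}g'n$. Then $g'' \in g'N$, it fixes $n^{-1}A_j$ pointwise, and $g''a_i = ga_i$.

Thus $a_i$ and $ga_i$ are conjugate over $A_i$, and also over $n^{-1}A_j$. By Lemma \ref{lemma:union}, some $h \in G$ fixes both sets pointwise and has $ha_i = ga_i$. Now $g^{-1}h$ fixes $A_{i+1}$ pointwise, so $h \in gU_{i+1}$. Likewise $(g'')^{-1}h$ fixes $n^{-1}A_{j+1}$ pointwise, so it lies in $n^{-1}G_{A_{j+1}}n \leq U_{j+1}$. Hence $h \in g'U_{j+1}$.

If $i < j$, then $h \in U_j \leq U_{i+1}$, contradicting $gU_{i+1} \neq U_{i+1}$. So $i = j$, and the two cosets are equal since both contain $h$.
\end{claimproof}

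Let $m_i = [U_i : U_{i+1}]$. By the claim, $\sum_i (m_i - 1) \leq s-1$. So the chain reaches $N$ after finitely many steps, and
$$[G:N] = \prod_i m_i \leq \prod_i 2^{m_i - 1} \leq 2^{s-1}. \qedhere$$
\end{proof}

\begin{theorem} \label{theorem:Gfinite}
Every binary homogeneous structure is $G$-finite.
\end{theorem}
\begin{proof}
For an open subgroup $H \leq G$, let $H^\circ$ be the intersection of its closed subgroups of finite index.

First consider $H = G$. Every closed subgroup of finite index contains a closed normal subgroup $N$ of finite index. The orbits of such an $N$ on $M^2$ are the classes of a $G$-invariant equivalence relation with finitely many classes. There are only finitely many $G$-invariant equivalence relations on $M^2$, since each is a union of orbits on $M^4$. So Proposition \ref{proposition:bound} bounds $[G:N]$ independently of $N$. An $N$ of largest index is then contained in all the others, and so equals $G^\circ$.

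Next, let $A \subset M$ be finite. By Fact \ref{fact:binary}, the expansion of $M$ by a unary predicate for each $G_A$-orbit is binary homogeneous, with automorphism group $G_A$. So $(G_A)^\circ$ has finite index in $G_A$, and in particular is open.

Finally, any open $H$ contains some $G_A$ with $A$ finite and real. Each closed subgroup of finite index in $H$ then contains the open subgroup $(G_A)^\circ$, and so there are only finitely many of them.
\end{proof}

We keep the notation $H^\circ$ from this proof. Note that $(G_C)^\circ$ fixes $\acl(C)$ pointwise, for every finite $C \subset \Meq$.

\begin{example}
An equivalence relation with $m \geq 2$ infinite classes has three 2-types, and $[G:G^\circ] = m!$. So this index cannot be bounded in terms of the language alone.
\end{example}

\begin{example}
Take the generic coloring of the 3-element subsets of a countable set by $m$ colors, and keep only the 6-ary relation stating that two triples have the same color. The result is homogeneous. The color-preserving automorphisms form a closed normal subgroup with two orbits on pairs and index $m!$. So in higher arity there is no bound in terms of $s$, even for a fixed language.
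\end{example}

\section{Rank and Independence}

The rank defined below is a form of thorn-rank \cite{Onshuus}, and a similar form was used for homogeneous structures by Simon \cite{Simon}. Its general properties are standard, but the proofs are short and we include them. In this section and the next, $a, b, c$ denote finite tuples of imaginaries unless stated otherwise.

\begin{definition}
We always have $\rk(a/C) \geq 0$. We say $\rk(a/C) \geq n+1$ if there are a finite $D \supseteq C$ and an imaginary $e \in \acl(Da) \setminus \acl(D)$ such that $\rk(a/De) \geq n$. We then call $(D, e)$ a \textit{witness}. The \textit{rank} $\rk(a/C)$ is the supremum of the $n$ with $\rk(a/C) \geq n$.
\end{definition}

The following are immediate, by induction where necessary. Rank is $G$-invariant, and does not increase when $C$ is enlarged. We have $\rk(a/C) = 0$ iff $a \subseteq \acl(C)$. If $a \subseteq \acl(Cb)$, then $\rk(a/C) \leq \rk(b/C)$.

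\begin{lemma} \label{lemma:extension}
Let $B \subset \Meq$ be finite.
\begin{enumerate}
\item If $\rk(a/C) \geq n$, then $\rk(a/CB') \geq n$ for some $B' \equiv_C B$.
\item If $e \notin \acl(D)$ and $\rk(a/De) \geq n$, then there is $B' \equiv_D B$ such that $e \notin \acl(DB')$ and $\rk(a/DB'e) \geq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is trivial for $n = 0$, and part (1) for $n+1$ follows by applying part (2) for $n$ to a witness. So it suffices to deduce (2) from (1) for the same $n$.

Of the infinitely many conjugates of $e$ over $D$, only finitely many lie in $\acl(DB)$. So there is $B_1 \equiv_D B$ with $e \notin \acl(DB_1)$. By (1), there is $B' \equiv_{De} B_1$ with $\rk(a/DB'e) \geq n$, and we still have $e \notin \acl(DB')$.
\end{proof}

\begin{lemma} \label{lemma:finite}
Let $a \in M$ and let $C \subset M$ be finite. Let $T(a/C)$ be the set of 2-types of pairs $(a, a')$ with $a' \equiv_C a$. Then $\rk(a/C) < |T(a/C)|$.
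\end{lemma}
\begin{proof}
We show by induction that $\rk(a/C) \geq n$ implies $|T(a/C)| > n$. The case $n = 0$ is clear. Let $(D, e)$ witness $\rk(a/C) \geq n+1$. By Lemma \ref{lemma:extension}(2), there is a real $B \supseteq C$ with $D \subseteq \dcl(B)$ such that $e \in \acl(Ba) \setminus \acl(B)$ and $\rk(a/Be) \geq n$. By Lemma \ref{lemma:extension}(1), there is a real $B' \supseteq B$ with $e \in \dcl(B')$ and $\rk(a/B') \geq n$. By induction $|T(a/B')| > n$, so it suffices to show that the inclusion $T(a/B') \subseteq T(a/C)$ is proper.

Let $X$ be the $G_{Ba}$-orbit of $e$, which is finite and disjoint from $\acl(B)$. By Fact \ref{fact:Neumann}, there is $g \in G_B$ with $gX \cap X = \emptyset$. The 2-type of $(a, ga)$ lies in $T(a/C)$. Suppose it is also the 2-type of $(a, ka)$ for some $k \in G_{B'}$. Since $ka \equiv_B ga$, Fact \ref{fact:binary} gives $h \in G_{Ba}$ with $hka = ga$. Then $g^{-1}hk \in G_{Ba}$, so $gX = hkX$. But $hkX$ contains $hke = he \in X$, a contradiction.
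\end{proof}

\begin{lemma} \label{lemma:additive}
All ranks are finite, and $\rk(ab/C) = \rk(a/Cb) + \rk(b/C)$.
\end{lemma}
\begin{proof}
We first show by induction that if $\rk(ab/C) \geq n$, then the right side is at least $n$. Let $n \geq 1$ and let $(D, e)$ be a witness, so that
$$\rk(a/Deb) + \rk(b/De) \geq n-1.$$
If $e \in \acl(Db)$, then $\rk(b/C) \geq \rk(b/De) + 1$. Otherwise $\rk(a/Cb) \geq \rk(a/Deb) + 1$. In either case we are done.

By Lemma \ref{lemma:finite}, real tuples now have finite rank. Hence so do all tuples, each being definable over a real tuple.

Conversely, we show by induction that $\rk(b/C) \geq m$ implies $\rk(ab/C) \geq \rk(a/Cb) + m$. The case $m = 0$ is clear. Otherwise, let $(D, e)$ witness $\rk(b/C) \geq m$. By Lemma \ref{lemma:extension}(1), after replacing $a$ by a conjugate over $Cb$ we may assume $\rk(a/Deb) = \rk(a/Cb)$. By induction $\rk(ab/De) \geq \rk(a/Cb) + m - 1$, and so $(D, e)$ is the required witness.
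\end{proof}

In particular, adding elements of $\acl(C)$ to $C$ changes no ranks.

\begin{definition}
Tuples $a_1, \dots, a_n$ are \textit{independent over $C$} if $\rk(a_1 \dots a_n/C) = \sum_i \rk(a_i/C)$. For two tuples we write $a \ind_C b$. By Lemma \ref{lemma:additive}, this is equivalent to $\rk(a/Cb) = \rk(a/C)$.
\end{definition}

This relation is symmetric, and the preceding lemmas give the following properties, which we will use freely.
\begin{enumerate}
\item (Transitivity) $a \ind_C bc$ iff $a \ind_C b$ and $a \ind_{Cb} c$.
\item (Extension) For any $a, b, C$, there is $a' \equiv_C a$ with $a' \ind_C b$.
\item If $a \ind_C b$ and $a' \subseteq \acl(Ca)$, then $a' \ind_C b$.
\item If $\rk(a/C) = 1$, then $a \ind_C b$ iff $a \not\subseteq \acl(Cb)$.
\end{enumerate}

\begin{lemma} \label{lemma:rankone}
Suppose $\rk(a/C) \geq 1$, and let $b$ be arbitrary. Then there are $D \supseteq C$ and $e \in \acl(Da)$ such that $ab \ind_C D$ and $\rk(e/D) = 1$.
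\end{lemma}
\begin{proof}
Let $n = \rk(a/C)$, with witness $(D, e)$. Then
$$n \geq \rk(a/D) = \rk(a/De) + \rk(e/D) \geq (n-1) + 1.$$
So $a \ind_C D$ and $\rk(e/D) = 1$. After conjugating $(D, e)$ over $Ca$, we may also assume $D \ind_{Ca} b$, and then $ab \ind_C D$ by transitivity.
\end{proof}

\section{Triviality}

We now show that independence from a tuple can be checked one entry at a time. We first treat elements of rank one. As in Macpherson's proof that no infinite group is interpretable in a finitely homogeneous structure \cite{Groups}, the strategy is to produce arbitrarily large configurations whose dependence is not visible on any proper part.

\begin{definition}
A \textit{triangle over $C$} is a triple of imaginaries $a, b, c$, each of rank one over $C$ and pairwise independent over $C$, such that $\rk(abc/C) = 2$.
\end{definition}

Thus each vertex of a triangle is algebraic over $C$ and the other two. A triangle over $C$ remains one over any $C' \supseteq C$ with $abc \ind_C C'$.

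\begin{proposition} \label{proposition:triangle}
There are no triangles.
\end{proposition}
\begin{proof}
Suppose $a, b, c$ is a triangle over $C$. By extension, there is a real $B$ with $C \subseteq \dcl(B)$ and $abc \ind_C B$, so we may assume $C$ is real.

We next arrange that $b$ is algebraic over $C$ and a single point. Choose a real tuple $\bar y$ with $b \in \dcl(\bar y)$ and $\bar y \ind_{Cb} ac$. Let $i \geq 1$ be least such that $b \in \acl(Cy_1 \dots y_i)$, and let $C' = Cy_1 \dots y_{i-1}$ and $z = y_i$. Then $b \ind_C C'$ and $ac \ind_{Cb} C'$, so $a, b, c$ is a triangle over $C'$. Also $c \ind_{C'} b$ and $c \ind_{C'b} z$, so $c \ind_{C'} z$.

We replace $C$ by $C'$. For the rest of the proof, $\rk$, $\ind$, $\equiv$, $\acl$, and $\dcl$ are all taken over the real set $C$, which we omit from the notation. Thus $b \in \acl(z)$ and $c \ind z$. Let $r = \rk(z)$, so $\rk(z/b) = r-1$.

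\begin{claim} \label{claim:twin}
There is a 2-type $\sigma$ with the following property. For every finite $Z \subset \Meq$ with $z \ind Z$, there is $z' \equiv_Z z$ such that $z' \ind zZ$ and $(z, z')$ has 2-type $\sigma$.
\end{claim}
\begin{claimproof}
For $Z$ with $z \ind Z$, let $\Sigma(Z)$ be the set of 2-types of pairs $(z, z')$ with $z' \equiv_Z z$ and $z' \ind zZ$. This set is non-empty by extension. It is unchanged when $Z$ is conjugated over $z$, and can only shrink when $Z$ is enlarged.

Given two such sets $Z_1, Z_2$, conjugate $Z_2$ over $z$ so that $Z_1 \ind_z Z_2$. Then $\rk(zZ_1Z_2) = r + \rk(Z_1) + \rk(Z_2)$. So $z \ind Z_1Z_2$, and $\Sigma(Z_1Z_2) \subseteq \Sigma(Z_1) \cap \Sigma(Z_2)$. As there are finitely many 2-types, some $\sigma$ lies in every $\Sigma(Z)$.
\end{claimproof}

The same $\sigma$ then works for every conjugate of $z$.

\begin{claim} \label{claim:chain}
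There are $x_0, x_1, \dots$ and $z_1, z_2, \dots$ and $b_1, b_2, \dots$ satisfying the following.
\begin{enumerate}
\item $z_ib_ix_{i-1}x_i \equiv zbac$ for $i$ odd, and $z_ib_ix_{i-1}x_i \equiv zbca$ for $i$ even.
\item For $i < j$, the pair $(z_i, z_j)$ has 2-type $\sigma$.
\item For each $n \geq 1$, the elements $x_n, z_1, \dots, z_n$ are independent.
\end{enumerate}
\end{claim}
\begin{claimproof}
Start with $z_1b_1x_0x_1 = zbac$. Given the sequences up to index $n$, let $Z = x_nz_1 \dots z_{n-1}$, so $z_n \ind Z$. By Claim \ref{claim:twin}, there is $g \in G_{CZ}$ such that $gz_n \ind z_nZ$ and $(z_n, gz_n)$ has 2-type $\sigma$. Let
$$z_{n+1} = gz_n, \qquad b_{n+1} = gb_n, \qquad x_{n+1} = gx_{n-1}.$$
Then (1) and (2) hold since $g$ fixes $Z$. The elements $x_n, z_1, \dots, z_{n+1}$ are independent, and $x_n$ and $x_{n+1}$ have rank one and are interalgebraic over $z_{n+1}$. This gives (3).
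\end{claimproof}

Fix an even $n \geq 2$. Let $\bar z = z_1 \dots z_n$, and let $\bar z^{\,j}$ be $\bar z$ with $z_j$ removed. Since $x_0 \in \acl(x_n \bar z)$, we have $\rk(x_0x_n\bar z) = nr+1$. For each $j$, we have
$$x_{j-1} \in \acl(x_0z_1 \dots z_{j-1}), \qquad x_j \in \acl(x_nz_{j+1} \dots z_n), \qquad b_j \in \acl(x_{j-1}x_j).$$
So $\rk(z_j/x_0x_n\bar z^{\,j}) \leq \rk(z_j/b_j) = r-1$, and therefore $\rk(x_0x_n\bar z^{\,j}) \geq (n-1)r+2$. This is the largest possible value, so $x_0$, $x_n$, and the entries of $\bar z^{\,j}$ are independent. In particular $\rk(x_0x_n) = 2$, and so $\rk(\bar z/x_0x_n) = nr-1$.

Suppose $a$ is definable over a real $k$-tuple. Since $x_0 \equiv x_n \equiv a$, there is $\bar u_n \in M^{2k}$ with $x_0, x_n \in \dcl(\bar u_n)$, and by extension we may take $\bar u_n \ind_{x_0x_n} \bar z$. We have shown the following.
\begin{itemize}
\item[$(*)$] The points $z_1, \dots, z_n$ are not independent over $\bar u_n$, but every proper subsequence of them is.
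\end{itemize}

Let $w_n$ be the word of length $n$ whose $i$th letter is the $G_C$-orbit of $\bar u_nz_i \in M^{2k+1}$. The alphabet is finite and does not depend on $n$. By Fact \ref{fact:Higman}, there are even $n < m$ such that $w_n$ occurs in $w_m$, say at positions $i_1 < \dots < i_n$. By Claim \ref{claim:chain}(2) and Fact \ref{fact:binary},
$$\bar u_n z_1 \dots z_n \equiv \bar u_m z_{i_1} \dots z_{i_n}.$$
By $(*)$, the points $z_{i_1}, \dots, z_{i_n}$ are independent over $\bar u_m$, while $z_1, \dots, z_n$ are not independent over $\bar u_n$. This is a contradiction.
\end{proof}

The passage to arbitrary tuples parallels the passage from triviality to total triviality for superstable theories of finite rank in \cite{Goode}.

\begin{theorem} \label{theorem:trivial}
If $a \ind_C b$ and $a \ind_C c$, then $a \ind_C bc$.
\end{theorem}
\begin{proof}
Suppose not, and choose a counterexample $(C; a, b, c)$ with $\rk(abc/C)$ minimal. Then $a$, $b$, and $c$ all have positive rank over $C$. Replacing $C$ by some $D \supseteq C$ with $abc \ind_C D$ does not change the rank of any tuple from $\acl(Cabc)$. So, applying Lemma \ref{lemma:rankone} three times, we may assume there are imaginaries
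$$a' \in \acl(Ca), \qquad b' \in \acl(Cb), \qquad c' \in \acl(Cc),$$
each of rank one over $C$. Adding any one of them to $C$ lowers the rank of $abc$.

We have $a \ind_{Ca'} b$ and $a \ind_{Ca'} c$, so $a \ind_{Ca'} bc$ by minimality. If also $a' \ind_C bc$, then $a \ind_C bc$ by transitivity. Hence $(C; a', b, c)$ is again a minimal counterexample, and we replace $a$ by $a'$.

Next, $a \ind_C b'$ and $a \ind_{Cb'} b$. If $a \ind_{Cb'} c$, then minimality gives $a \ind_{Cb'} bc$, and so $a \ind_C bc$. Thus $a \in \acl(Cb'c)$, so $(C; a, b', c)$ is again a minimal counterexample, and we replace $b$ by $b'$. In the same way, we replace $c$ by $c'$.

Now $a, b, c$ have rank one over $C$, and $a$ lies in $\acl(Cbc)$ but in neither $\acl(Cb)$ nor $\acl(Cc)$. It follows that $c \notin \acl(Cb)$. So $a, b, c$ is a triangle, contradicting Proposition \ref{proposition:triangle}.
\end{proof}

\section{Normal Subgroups}

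Let $N$ be a normal subgroup of $G$. Its orbits on $M^n$ are the classes of a $G$-invariant equivalence relation, and so are imaginaries. We write $[\bar a]$ for the $N$-orbit of $\bar a$, viewed in this way. Each $[\bar a]$ is fixed by $N$.

\begin{lemma} \label{lemma:orbits}
For every $\bar a \in M^n$, we have $[\bar a] \in \acl([a_1], \dots, [a_n])$.
\end{lemma}
\begin{proof}
Let $C = \{[a_1], \dots, [a_n]\}$, and fix $i$. By extension, there is $a' \equiv_C a_i$ with $a' \ind_C [\bar a]$. Since $[a_i] \in C$, some element of $N$ takes $a'$ to $a_i$. This element fixes $C$ and $[\bar a]$, so $a_i \ind_C [\bar a]$.

Repeated application of Theorem \ref{theorem:trivial} now gives $[\bar a] \ind_C \bar a$. Since $[\bar a] \in \dcl(\bar a)$, we conclude that $\rk([\bar a]/C) = 0$.
\end{proof}

\begin{theorem} \label{theorem:main}
Let $M$ be binary homogeneous, $N$ a normal subgroup of $\Aut(M)$, and $X \subseteq M$ a union of finitely many $N$-orbits. Let $S$ be the setwise stabilizer of $X$ in $\Aut(M)$. Then, with closures taken in $\Sym(X)$, the group $\overline{N|_X}$ has finite index in $\overline{S|_X}$.
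\end{theorem}
\begin{proof}
Let $C = \{[a] : a \in X\}$, and let $H = (G_C)^\circ$. The group $S$ permutes the finite set $C$ with kernel $G_C$, so $H$ has finite index in $S$ by Theorem \ref{theorem:Gfinite}.

Let $h \in H$ and $\bar a \in X^n$. By Lemma \ref{lemma:orbits}, $[\bar a] \in \acl(C)$, so $h$ fixes $[\bar a]$. That is, $h$ agrees on $\bar a$ with an element of $N$. Thus $H|_X \leq \overline{N|_X}$. So $S|_X$ is covered by finitely many cosets of $\overline{N|_X}$. Their union is closed, and so also covers $\overline{S|_X}$.
\end{proof}

Before drawing consequences, we note two limits on how far this theorem can be improved.

\begin{example}
Let $M$ be an equivalence relation $E$ with infinitely many classes of size two, and let $N$ be generated by the involution exchanging the two points of every class. The orbits of $N$ are the $E$-classes, but $N$ has infinite index in $K_E$. So finite index on each finite union of orbits does not give finite index in $K_E$.
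\end{example}

\begin{example}
Take the generic coloring of the edges of a countable complete graph by infinitely many colors, and keep only the quaternary relation stating that two edges have the same color. The result is homogeneous, and the color-preserving automorphisms form a transitive closed normal subgroup of infinite index. So Theorem \ref{theorem:main} fails in arity four.
\end{example}

\begin{corollary} \label{corollary:normal}
Let $M$ be binary homogeneous, and $G = \Aut(M)$.
\begin{enumerate}
\item If $N$ is a closed normal subgroup of $G$, and $E$ is its orbit equivalence relation on $M$, then $K_E/N$ is profinite.
\item A closed normal subgroup with finitely many orbits on $M$ has finite index, and there are only finitely many such subgroups.
\item $G$ has only finitely many maximal closed normal subgroups.
\item If $G$ is primitive, it has only finitely many closed normal subgroups.
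\end{enumerate}
\end{corollary}
\begin{proof}
For (1), let $A \subset M$ be finite, and let $X$ be the union of the $E$-classes meeting $A$. Then $K_E$ stabilizes $X$. By Theorem \ref{theorem:main}, the elements of $K_E$ whose restriction to $X$ lies in $\overline{N|_X}$ form a subgroup of finite index, and this subgroup is contained in $N(K_E \cap G_A)$. So the Polish group $K_E/N$ has a neighborhood basis at the identity consisting of open subgroups of finite index, and is therefore profinite.

For (2), Theorem \ref{theorem:main} with $X = M$ shows that such a subgroup has finite index. It then contains $G^\circ$, and $G/G^\circ$ is finite by Theorem \ref{theorem:Gfinite}.

For (3), let $N$ be maximal among the proper closed normal subgroups, with orbit equivalence relation $E$. Then $K_E = N$ or $K_E = G$. The first case gives finitely many possibilities, since $E$ is a union of 2-types. In the second, $N$ has the same orbits on $M$ as $G$, and (2) applies.

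For (4), every non-trivial normal subgroup of a primitive group is transitive, and so (2) applies again.
\end{proof}

\end{document}
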